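# The Delmas–Marsalle invariance principle from sums of independent subtrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the law of large numbers and the functional central limit theorem of Delmas and Marsalle for bifurcating Markov chains on a Galton–Watson tree. We give each cell an independent visit time and cut the tree at a fixed generation. Both limits then follow from the classical variance and Lyapunov estimates for sums of independent variables. No martingale central limit theorem is used.

## 1. Known results and what is new

Guyon [G] proved a law of large numbers and a central limit theorem for Markov chains indexed by the full binary tree. Delmas and Marsalle [DM] allowed cells to die. Their main result, Theorem 5.2, is a functional central limit theorem whose limit is a Brownian motion with random variance. It assumes ergodicity without any rate. All references to [DM] use the arXiv version of July 2008.

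Their proof has three layers.

1. They prove a law of large numbers by computing a second moment according to the most recent common ancestor of two cells. They then extend it to whole trees and to mother–daughters triples.
2. They extend it to partially visited generations, by a calculation for sampling without replacement.
3. They use this to verify the hypotheses of Rootzén's stable functional central limit theorem for martingales with random time scales [R]. That theorem supplies Gaussianity, tightness and independence from the population size.

The law of large numbers has since been extended to other genealogies by Bansaye and Huang [BH] and Weibel [W]. Bitseki Penda and Olivier [BO] use the ordering of [DM], again with a martingale central limit theorem. Bitseki Penda and Delmas [BD] treat functionals that are not conditionally centred, on the full binary tree and under geometric ergodicity. I know of no proof of the functional theorem other than the one in [DM].

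**What is new** is the proof. Independent visit times make a time-weighted sum over the tree split exactly into independent rescaled copies of itself, apart from finitely many initial terms. One cut of the tree then proves both limit theorems and the independence from the population size.

This removes the exact two-cell formula, the sampling calculation, the stopping times and Rootzén's theorem. The central limit step does not even use a law of large numbers for conditional variances. It needs only the limit of an expectation and a crude moment bound. Beyond basic probability, the tools are Doob's maximal inequality, Lévy's convergence theorem for conditional expectations, and the Galton–Watson fact (1) below, which [DM] also uses.

Several hypotheses of [DM] turn out to be unnecessary. One hypothesis is used but not stated there in dimension $d\ge2$. We state it, and Section 5 shows that the theorem is false without it.

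**Borrowed ideas.** Cutting a branching process into subtrees is classical; see [AK] for laws of large numbers and [BD] for fluctuations. Formula (3) is the usual many-to-one formula [G, DM], and the monotonicity argument in Step 3 is also in [DM]. Controlling martingale paths through their limiting increments goes back at least to Brown [Br]. Step 4 is a standard random change of time [Bi]. All these arguments are given in full.

## 2. Setting and theorem

**The model.** Cells are finite words $u$ on $\{0,1\}$, and $|u|$ is the generation of $u$. Let $S$ be a measurable space and $\bar S=S\cup\{\partial\}$. Let $P$ be a Markov kernel from $\bar S$ to $\bar S^2$ with $P(\partial,\{(\partial,\partial)\})=1$. It is called $P^*$ in [DM].

The root has a trait $X_\emptyset$ with law $\nu$ on $S$. Given the traits up to generation $q$, the pairs $(X_{u0},X_{u1})$, $|u|=q$, are independent with laws $P(X_u,\cdot)$. Put $\Delta_u=(X_u,X_{u0},X_{u1})$.

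A cell is alive if $X_u\ne\partial$. *Functions of $X_u$ or $\Delta_u$ are taken to be zero when $u$ is dead*, so all sums are effectively over living cells.

The probabilities that both daughters, only the first, or only the second are alive do not depend on the mother's trait $x\in S$. The mean number $m$ of living daughters satisfies $m>1$. Let $G_q$ be the set of living cells of generation $q$, and put
$$Z_q=|G_q|,\qquad N_q=Z_0+\dots+Z_q,\qquad W_q=m^{-q}Z_q,\qquad c=\frac m{m-1}.$$
Since $(Z_q)$ is a supercritical Galton–Watson process with bounded offspring [AN, Chapter I],
$$W_q\to W\ \text{ a.s. and in }L^2,\qquad \{W=0\}=\{\text{extinction}\}\ \text{ a.s.}\tag{1}$$

For $x\in S$, a function $h$ on $\bar S^3$ and a function $\phi$ on $S$, write
$$Ph(x)=\int h(x,y,z)\,P(x,dy,dz),\qquad Q\phi(x)=\frac1m\int\big(\phi(y)+\phi(z)\big)\,P(x,dy,dz).$$
Then $Q$ is a Markov kernel on $S$.

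**Ergodicity assumption.** There are a probability measure $\mu$ on $S$ and a vector space $F$ of real measurable functions, integrable for $\mu$ and $\nu$, with the following properties. The space $F$ contains the constants and is closed under squares, hence under products. For every $\phi\in F$ there is $H\in F$ such that
$$Q^q\phi(x)\to\mu(\phi)\quad\text{and}\quad \sup_{q\ge0}|Q^q\phi(x)|\le H(x)\qquad(x\in S).\tag{2}$$
These are conditions (i), (ii), (iv), (v) and (vi) of [DM]. Writing $Ph\in F$ includes the existence of the integral.

**The order and the clock.** List the living cells generation by generation. Given $X$, the orders within the generations are independent and uniform. Let $M_r(h)$ be the sum of $h(\Delta_u)$ over the first $\lfloor r\rfloor$ cells.

Let $\tau$ be the piecewise linear function with nodes $\tau(0)=0$ and $\tau(m^q)=N_q$, $q\ge0$. Then $\tau_n(t)=\tau(m^nt)$, $0\le t\le1$, is exactly the time scale of [DM].

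**Theorem.**

**(A)** *If $h$ is a real function with $Ph,\ P(h^2)\in F$, then in $L^2$*
$$m^{-n}\sum_{|u|=n}h(\Delta_u)\to\mu(Ph)\,W,\qquad m^{-n}\sum_{|u|\le n}h(\Delta_u)\to c\,\mu(Ph)\,W.$$

**(B)** *Let $f:\bar S^3\to\mathbb R^d$ and $g:\bar S^3\to\mathbb R^{d'}$ be measurable. Assume that for all coordinates $a,b$,*
$$Pf_a,\ \ P(f_af_b),\ \ P(f_a^4)\in F,\qquad Pg_a,\ \ P|g_a|,\ \ P(g_a^2)\in F.$$
*Put*
$$D(x,y,z)=f(x,y,z)-Pf(x),\qquad \Gamma=c\,\mu\big(P(DD^\top)\big),\qquad \gamma=c\,\mu(Pg),$$
*and let $\Sigma\Sigma^\top=\Gamma$. Then, in the Skorokhod space $\mathbb D([0,1],\mathbb R^{d+d'})$,*
$$\Big(m^{-n/2}M_{\tau_n(t)}(D),\ m^{-n}M_{\tau_n(t)}(g)\Big)_{t\in[0,1]}\ \Longrightarrow\ \Big(\sqrt W\,\Sigma B(t),\ \gamma Wt\Big)_{t\in[0,1]},$$
*where $B$ is a standard $d$-dimensional Brownian motion independent of $X$. The convergence holds jointly with any random vector $R$ that is a measurable function of $X$.*

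Part (A) contains the $L^2$ statements of Theorems 3.1, 3.3 and 3.4 of [DM]. Part (B) is their Theorem 5.2, with the mixed moments $P(f_af_b)$ made explicit. We do not need their condition (iii) on $F$, nor their assumptions on $P(f_a^3)$ and $P(g_a|g_a|)$.

## 3. Proof

### Visit times and notation

Let $(U_u)$ be independent uniform variables on $(1/m,1)$, independent of $X$. Visit the word $u$ at time
$$T_u=m^{|u|}U_u.$$
For $|u|=q$, this time has density $cm^{-q}$ on $(m^{q-1},m^q)$. Listing the living cells by increasing $T_u$ produces the random order of Section 2, so we use this realisation of it.

Write $\mathbb E_\lambda$ or $\mathbb E_x$ when the root has law $\lambda$ or trait $x$. Put
$$\mathcal F_k=\sigma(X_u,\ |u|\le k;\ \ U_u,\ |u|<k).$$

The law of the traits up to generation $n$ is the product $\nu(dx_\emptyset)\prod_{|u|<n}P(x_u,dx_{u0},dx_{u1})$. This gives the *branching property*. Let $J$ be a nonempty finite set of words containing the ancestors of its elements. Given $(\Delta_u)_{u\in J}$, the subtrees rooted at the words $v\notin J$ whose mother lies in $J$ are independent copies of the model started from the traits $X_v$.

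In particular, condition on $U$ and list all words by visit time. Every initial segment of this list is such a set $J$. Since $PD=0$, **the variables $D(\Delta_u)$, in this order, are martingale differences given $U$.**

Call a real function $h$ on $\bar S^3$ *admissible* if $Ph\in F$ and $P(h^2)$ is bounded above by an element of $F$. By (2), this implies
$$\sup_q Q^qP(h^2)(x)<\infty\quad(x\in S),\qquad \sup_q\nu Q^qP(h^2)<\infty .$$
The function $h$ in (A), the constant $1$, and the functions $g_a^\pm=(|g_a|\pm g_a)/2$ are admissible. So are $D_aD_b$ and $|D|^2$, because
$$P(D_aD_b)=P(f_af_b)-Pf_a\,Pf_b\in F,\qquad P(|D|^4)\le16d\sum_aP(f_a^4).$$

Fix an admissible $h$. Fix bounded measurable weights $\theta:(0,1]\to\mathbb R$ and $\eta:(0,1]\to\mathbb R^d$. We study
$$L_n=m^{-n}\sum_{|u|\le n}\theta(m^{-n}T_u)\,h(\Delta_u),\qquad C_n=m^{-n/2}\sum_{|u|\le n}\eta(m^{-n}T_u)\cdot D(\Delta_u),$$
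and put
$$\ell=c\,\mu(Ph)\int_0^1\theta(t)\,dt,\qquad s^2=\int_0^1\eta(t)^\top\Gamma\,\eta(t)\,dt.$$

### Step 1. Moments

**Lemma 1.** *For any initial law $\lambda$ on $S$ and any measurable $\psi\ge0$,*
$$\mathbb E_\lambda\sum_{|u|=q}\psi(\Delta_u)=m^q\,\lambda Q^qP\psi,\tag{3}$$
$$\mathbb E_\lambda\Big(\sum_{|u|=q}\psi(\Delta_u)\Big)^2\le c\,m^{2q}\,\lambda Q^qP(\psi^2).\tag{4}$$

*Proof.* For $\phi\ge0$, the definition of $Q$ gives
$$\mathbb E\Big[\sum_{|u|=q+1}\phi(X_u)\,\Big|\,\mathcal F_q\Big]=m\sum_{|u|=q}Q\phi(X_u).$$
Iterating this identity proves (3).

By Cauchy–Schwarz, the square in (4) is at most $\sum_{|u|=q}Z_q\,\psi(\Delta_u)^2$. Fix $u$, and condition on the triples of $u$ and of its ancestors. Every other cell of generation $q$ lies in one of $q$ side subtrees, rooted in generations $1,\dots,q$. By the branching property, the conditional mean of $Z_q$ is at most
$$1+\sum_{r=1}^q m^{q-r}\le c\,m^q.$$
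Now apply (3) to $\psi^2$. ∎

**Lemma 2.** *For every $x\in S$,*
$$\mathbb E_xL_n\to\ell,\qquad \mathbb E_xC_n=0,\qquad \mathbb E_xC_n^2\to s^2.$$
*Moreover, there are $H\in F$ and $1\le K<\infty$ such that, for all $n,k,x$,*
$$|\mathbb E_xL_n|\le H(x),\qquad \mathbb E_{\nu Q^k}L_n^2\le K,\qquad \mathbb E_{\nu Q^k}C_n^4\le K.$$

*Proof.* By (3) and the density of $T_u$,
$$\mathbb E_xL_n=c\sum_{j=0}^nQ^{n-j}Ph(x)\int_{m^{-j-1}}^{m^{-j}}\theta(t)\,dt.$$
Assumption (2) gives the bound by an element of $F$, and dominated convergence gives the limit $\ell$.

Martingale differences are centred and orthogonal. Hence $\mathbb E_xC_n=0$ and
$$\mathbb E_xC_n^2=\sum_{a,b}\mathbb E_x\Big[m^{-n}\sum_{|u|\le n}(\eta_a\eta_b)(m^{-n}T_u)\,(D_aD_b)(\Delta_u)\Big].\tag{5}$$
Each term has the form $\mathbb E_xL_n$, so the sum tends to $s^2$.

Now take $\lambda=\nu Q^k$. The constants below do not depend on $n$, $q$ or $k$, because $\lambda Q^q=\nu Q^{k+q}$. By (4), generation $q$ contributes to $L_n$ a term of $L^2$ norm $O(m^{q-n})$.

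Given $\mathcal F_q$, the variables $y_u=\eta(m^{-n}T_u)\cdot D(\Delta_u)$, $|u|=q$, are independent and centred. Expanding the fourth power, and using (4) with $\psi=|D|^2$, gives
$$\mathbb E_\lambda\Big(\sum_{|u|=q}y_u\Big)^4\le3\,\mathbb E_\lambda\Big(\sum_{|u|=q}y_u^2\Big)^2=O(m^{2q}).$$
So generation $q$ contributes to $C_n$ a term of $L^4$ norm $O(m^{(q-n)/2})$. Summing these norms over $q\le n$ proves both moment bounds. ∎

### Step 2. One cut gives both limits

**Proposition 3.** *We have $L_n\to\ell W$ in $L^2$. For every complex random variable $Y$ that is a measurable function of $(X,U)$ with $|Y|\le1$,*
$$\mathbb E\big[Ye^{iC_n}\big]\to\mathbb E\big[Ye^{-s^2W/2}\big].$$

*Proof.* Fix $k$ and let $n\ge k$. For $v\in G_k$, let $L^v_{n-k}$ and $C^v_{n-k}$ be the variables $L_{n-k}$ and $C_{n-k}$ computed from the subtree $(X_{vu},U_{vu})_u$. Since $m^{-n}T_{vu}=m^{-(n-k)}m^{|u|}U_{vu}$,
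$$L_n=m^{-k}\sum_{v\in G_k}L^v_{n-k}+o(1),\qquad C_n=m^{-k/2}\sum_{v\in G_k}C^v_{n-k}+o(1).\tag{6}$$
The $o(1)$ terms come from the finitely many words with $|u|<k$, and they tend to $0$ in $L^2$ as $n\to\infty$. Call the two main terms $L_n'$ and $C_n'$.

Given $\mathcal F_k$, the subtrees are independent and start from the traits $X_v$. Also, by (3), any functional $\Psi\ge0$ of the tree satisfies
$$\mathbb E\sum_{v\in G_k}\mathbb E_{X_v}\Psi=m^k\,\mathbb E_{\nu Q^k}\Psi.\tag{7}$$

*Law of large numbers.* Independence, (7) and Lemma 2 give
$$\mathbb E\operatorname{Var}(L_n'\mid\mathcal F_k)\le Km^{-k}.$$
By Lemma 2, as $n\to\infty$,
$$\mathbb E[L_n'\mid\mathcal F_k]=m^{-k}\sum_{v\in G_k}\mathbb E_{X_v}L_{n-k}\to\ell W_k\quad\text{a.s.}$$
This convergence is dominated by $\sum_{v\in G_k}H(X_v)$, which is in $L^2$ by (4) and (2), since $H^2\in F$. Therefore
$$\limsup_n\|L_n-\ell W\|_2\le\sqrt K\,m^{-k/2}+|\ell|\,\|W_k-W\|_2.$$
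Let $k\to\infty$.

*Central limit theorem.* A centred real variable $\xi$ with variance $\sigma^2$ satisfies
$$\big|\mathbb Ee^{i\xi}-e^{-\sigma^2/2}\big|\le\mathbb E|\xi|^3.$$
Indeed, apply Taylor's formula to $\xi$ and to a Gaussian of the same variance. The two terms differ from $1-\sigma^2/2$ by at most $\mathbb E|\xi|^3/6$ and $\sigma^3/3$ respectively, and $\sigma^3\le\mathbb E|\xi|^3$.

Apply this inequality, given $\mathcal F_k$, to each summand of $C_n'$. Use also $|\prod z_v-\prod z_v'|\le\sum|z_v-z_v'|$ for numbers in the unit disc. With $\sigma_{n,k}^2=m^{-k}\sum_{v\in G_k}\mathbb E_{X_v}C_{n-k}^2$, we obtain from (7) and Lemma 2
$$\mathbb E\,\Big|\mathbb E\big[e^{iC_n'}\mid\mathcal F_k\big]-e^{-\sigma_{n,k}^2/2}\Big|\le m^{-3k/2}\,m^k\,\mathbb E_{\nu Q^k}|C_{n-k}|^3\le Km^{-k/2}.$$
By Lemma 2, $\sigma_{n,k}^2\to s^2W_k$ a.s. as $n\to\infty$. Hence, with $Y_k=\mathbb E[Y\mid\mathcal F_k]$,
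$$\limsup_n\Big|\mathbb E\big[Ye^{iC_n}\big]-\mathbb E\big[Y_ke^{-s^2W_k/2}\big]\Big|\le\mathbb E|Y-Y_k|+Km^{-k/2}.$$
Let $k\to\infty$. Then $Y_k\to Y$ in $L^1$ and $W_k\to W$ a.s., which proves the claim. ∎

Taking $\theta=\mathbf 1_{(1/m,1]}$ and $\theta=1$ proves part (A).

### Step 3. Paths

Write $\|\cdot\|$ for the supremum norm on $[0,1]$ and $\mathrm{id}$ for the map $t\mapsto t$. Define
$$A_n(t)=m^{-n/2}\sum_{T_u\le m^nt}D(\Delta_u),\qquad V_n^h(t)=m^{-n}\sum_{T_u\le m^nt}h(\Delta_u).$$

Let $h\ge0$ be admissible and put $\beta=c\,\mu(Ph)$. Since $V_n^h$ is nondecreasing, for every integer $p\ge1$,
$$\|V_n^h-\beta W\,\mathrm{id}\|\le\max_{0\le r\le p}\big|V_n^h(r/p)-\beta Wr/p\big|+\beta W/p.$$
The maximum tends to $0$ in $L^2$, by Proposition 3 with $\theta=\mathbf 1_{(0,r/p]}$. Let $p\to\infty$, and apply the result to $h=g_a^\pm$ and to $h=1$. This gives
$$\|V_n^g-\gamma W\,\mathrm{id}\|\to0,\qquad \|V_n^1-cW\,\mathrm{id}\|\to0\qquad\text{in probability}.\tag{8}$$

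Next let $A=\sqrt W\,\Sigma B$. In Proposition 3 take $\eta=\sum_rz_r\mathbf 1_{(0,t_r]}$ and $Y=e^{iz\cdot R}$. Then $C_n=\sum_rz_r\cdot A_n(t_r)$, and $s^2$ is the variance of $\sum_rz_r\cdot\Sigma B(t_r)$. So the finite-dimensional distributions of $A_n$ converge to those of $A$, jointly with $R$.

To pass to paths, put
$$\omega_{n,p}=\max_{0\le r<p}\ \sup_{r/p\le t\le(r+1)/p}|A_n(t)-A_n(r/p)|.$$
Given $U$, the process $A_n$ is a martingale with finitely many deterministic jump times. Doob's maximal inequality gives, for $\varepsilon>0$,
$$\mathbb P(\omega_{n,p}>\varepsilon)\le\varepsilon^{-3}\sum_{r=0}^{p-1}\mathbb E\Big|A_n\Big(\frac{r+1}p\Big)-A_n\Big(\frac rp\Big)\Big|^3.$$
These increments converge in law. They are bounded in $L^4$ by Lemma 2, since each coordinate has the form $C_n$. So their third absolute moments converge, and
$$\limsup_n\mathbb P(\omega_{n,p}>\varepsilon)\le\varepsilon^{-3}p^{-1/2}\,\mathbb E[W^{3/2}]\;\mathbb E|\Sigma B(1)|^3\ \xrightarrow[p\to\infty]{}\ 0.\tag{9}$$

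The step function $t\mapsto A_n(\lfloor pt\rfloor/p)$ is uniformly within $\omega_{n,p}$ of $A_n$. As $n\to\infty$ it converges in law, jointly with $R$, to $t\mapsto A(\lfloor pt\rfloor/p)$. The latter tends uniformly to $A$ as $p\to\infty$. The Skorokhod distance is at most the uniform distance, so testing against bounded Lipschitz functions and using (9) yields
$$(R,A_n)\Longrightarrow(R,A).\tag{10}$$

### Step 4. The clock

Let $m^n\rho_n(t)$ be the visit time of the $\lfloor\tau_n(t)\rfloor$-th living cell, with $\rho_n(t)=0$ if $\lfloor\tau_n(t)\rfloor=0$. Since $\tau_n(t)\le N_n$, we have $\rho_n(t)\in[0,1]$. The pair of processes in (B) is exactly
$$(A_n\circ\rho_n,\ V_n^g\circ\rho_n),$$
and $V_n^1\circ\rho_n=m^{-n}\lfloor\tau_n\rfloor$.

For $q\ge1$, the slope of $\tau$ on $(m^{q-1},m^q)$ is $cW_q$, which tends to $cW$. Hence
$$\big\|m^{-n}\lfloor\tau_n\rfloor-cW\,\mathrm{id}\big\|\le m^{-n}+m^{-n}\int_0^{m^n}|\tau'(r)-cW|\,dr\to0\quad\text{a.s.}\tag{11}$$
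By (8) and (11),
$$cW\,\|\rho_n-\mathrm{id}\|\le\|cW\,\mathrm{id}-V_n^1\|+\|V_n^1\circ\rho_n-cW\,\mathrm{id}\|\to0\quad\text{in probability}.\tag{12}$$
Together with (8), this gives $\|V_n^g\circ\rho_n-\gamma W\,\mathrm{id}\|\to0$ in probability.

Also $\|A_n\circ\rho_n-A_n\|\to0$ in probability:

- On $\{W>0\}$ this follows from (12) and (9), because the norm is at most $3\omega_{n,p}$ when $\|\rho_n-\mathrm{id}\|\le1/p$.
- On $\{W=0\}$ there are a.s. only finitely many living cells, so $\|A_n\|\to0$.

Thus the uniform distance between the pair in (B) and $(A_n,\gamma W\,\mathrm{id})$ tends to $0$ in probability. Applying (10) with $(R,W)$ in place of $R$ proves (B). ∎

## 4. The self-normalised statements

The results stated in Section 1.4 of [DM] follow at once. Put $R=\mathbf 1_{\{W>0\}}W^{-1/2}$, with the convention that an expression is zero when its indicator vanishes. By (1), and by (11) at $t=1$, almost surely
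$$\mathbf 1_{\{Z_n>0\}}W_{n-j}^{-1/2}\to R\quad(j\ge0\text{ fixed}),\qquad \mathbf 1_{\{Z_n>0\}}(m^{-n}N_n)^{-1/2}\to c^{-1/2}R.\tag{13}$$

**Averages.** By (A) and (13), both
$$\frac{\mathbf 1_{\{Z_n>0\}}}{Z_n}\sum_{|u|=n}h(\Delta_u)\qquad\text{and}\qquad\frac{\mathbf 1_{\{Z_n>0\}}}{N_n}\sum_{|u|\le n}h(\Delta_u)$$
converge in probability to $\mathbf 1_{\{W>0\}}\,\mu(Ph)$.

**Fluctuations.** Let $f_1,\dots,f_d$ be real functions with $Pf_a,\ P(f_a^2),\ P(f_a^4)\in F$. Put $\sigma_a^2=\mu\big(P(f_a^2)-(Pf_a)^2\big)$. Let $\zeta_1,\dots,\zeta_d$ be independent standard Gaussians, independent of $X$. Part (B) in dimension one at $t=1$, taken jointly with $R$, and (13) give
$$\frac{\mathbf 1_{\{Z_n>0\}}}{\sqrt{N_n}}\sum_{|u|\le n}D_1(\Delta_u)\ \Longrightarrow\ \mathbf 1_{\{W>0\}}\,\sigma_1\zeta_1.$$

**Independence of generations.** In Proposition 3 take $\eta_a=z_am^{(a-1)/2}\,\mathbf 1_{(m^{-a},\,m^{1-a}]}$ and $Y=e^{izR}$. Mixed moments enter the proof of that proposition only through (5). Here $\eta_a\eta_b=0$ for $a\ne b$, so no hypothesis on them is needed, and $s^2=\sum_az_a^2\sigma_a^2$. With (13) we obtain
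$$\mathbf 1_{\{Z_n>0\}}\Big(Z_{n-a+1}^{-1/2}\sum_{|u|=n-a+1}D_a(\Delta_u)\Big)_{1\le a\le d}\ \Longrightarrow\ \mathbf 1_{\{W>0\}}\,(\sigma_a\zeta_a)_{1\le a\le d}.$$

The last two statements contain Corollaries 5.3 and 5.4 of [DM]. Their Theorems 1.3 and 1.4 are the case where $F$ is the space of bounded continuous functions. In that case their hypothesis (H) gives (2), with a constant as the dominating function.

## 5. The mixed-moment hypothesis cannot be omitted

For $f$, the statement of Theorem 5.2 in [DM] lists only the conditions $P(f_a^k)\in F$, $1\le k\le4$. For $d=1$ these imply our hypotheses. For $d\ge2$, the proof in [DM] also uses $P(f_af_b)\in F$, when it applies their Proposition 4.1 to the conditional covariance matrix. Without this condition the conclusion can fail.

Take $S=[-1,1]\times\{-1,1\}$ and no deaths, so that $m=2$. Both daughters of a cell with trait $(y,e)$ receive the trait $(-y/2,e')$, where $e'$ is a fresh fair sign. Start from $(1,1)$. The continuous functions on $S$ satisfy all of conditions (i)–(vi) of [DM], with $\mu$ the product of $\delta_0$ and the law of a fair sign.

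Let $f_1=e'$. Let $f_2=e'$ if the mother has $y\ge0$, and $f_2=-e'$ otherwise. Every $P(f_a^k)$ is constant, and $Pf_a=0$. But $f_1-f_2$ equals $0$ in even generations and $2e'$ in odd ones. So
$$2^{-n/2}\sum_{|u|\le n}(f_1-f_2)(\Delta_u)$$
is a scaled sum of independent signs. It is asymptotically Gaussian with variance $16/3$ along odd $n$ and $8/3$ along even $n$, and therefore has no limit in law.
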